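# Exact minimax rates and efficient adaptation for statistical seriation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a noisy matrix whose columns become unimodal, or monotone, after an unknown permutation of the rows. Flammarion, Mao and Rigollet found the minimax rates of this problem up to logarithmic factors. We determine them up to universal constants, for all parameter values, and attain them with a single estimator. For monotone columns we give a polynomial-time estimator that attains the adaptive rate up to logarithmic factors, improving the previous efficient guarantees by a polynomial factor. For unimodal columns no such estimator exists under the planted clique hypothesis.

## 1. Setting and previous results

We observe $Y=M^*+Z\in\mathbb R^{n\times m}$, where $n\ge2$ and
$$\mathbb E e^{\langle Z,X\rangle}\le e^{\sigma^2\|X\|^2/2}\quad\text{for all }X.$$
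Here $\|\cdot\|$ is the Euclidean or Frobenius norm. We do not divide losses by $nm$. The constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ are universal.

Let $\mathcal U$ be the set of $n\times m$ matrices with unimodal columns (nondecreasing, then nonincreasing). Let $\mathcal S\subset\mathcal U$ consist of those with nondecreasing columns. For a set $\mathcal A$, write $\mathfrak S\mathcal A$ for the set of all $\Pi A$ with $A\in\mathcal A$ and $\Pi$ a permutation matrix. For $A\in\mathcal U$ define:

- $K(A)$, the sum over the columns of the number of distinct values in the column, and $s(A)=K(A)-m$;
- $\ell(A)$, the number of columns that are not nondecreasing, so that $\ell(A)\le s(A)\wedge m$;
- $W(A)=\sum_j(V_j/\sigma)^{2/3}$, where $V_j=\max_iA_{ij}-\min_iA_{ij}$. In the notation of [1], $W(A)=m(V(A)/\sigma)^{2/3}$.

**Rates.** The main result of Flammarion, Mao and Rigollet [1, Theorems 3.1 and 3.3] is an oracle inequality for least squares over $\mathfrak S\mathcal U$. It has an unspecified leading constant and a remainder of order
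$$\sigma^2\min\Big\{K\log\frac{enm}{K}+n\log n,\ \ n^{1/3}W\log^{2/3}n+(n+m)\log n\Big\}.\tag{1}$$
Their lower bounds match (1) only up to logarithms. In terms of $K>m$, these bounds are $\sigma^2(K+n\log(1+s\wedge m))$ for unimodal columns and $\sigma^2(K+n)$ for monotone columns. They remark that the factor $\log^{2/3}n$ can be removed, and they leave the order of the permutation term open. For one monotone column with $k\ge2$ values and *known* order, Gao, Han and Zhang [2] found the exact rate $\sigma^2k\log\log(16n/k)$. I know of no earlier determination of the exact rates for unknown order.

**Algorithms.** For monotone columns and $\sigma=1$, the polynomial-time estimator of [1, Theorem 4.1] has the worst-case guarantee $\tilde O(K+n\sqrt m)$. Pilliat, Carpentier and Verzelen [3], following Liu and Moitra [4], reduced the permutation error to $\tilde O(n+n^{2/3}\sqrt m)$, for entries in $[0,1]$ and Poissonized sampling. This gives the optimal worst-case rate $\tilde O(n+n^{1/3}m)$, but not the adaptive rate $\tilde O(n+K)$. Graf, Carpentier and Verzelen [5] reach the optimal rate when the rows are also monotone and the whole matrix takes few values.

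Computational hardness of seriation was conjectured in [1]. Low-degree lower bounds are known for related symmetric models [6, 7].

## 2. New results

Define
$$\Psi(s,\ell)=m+s\log\log\frac{16nm}{m+s}+\ell\log n+n\log(2+\ell)\,\mathbf 1\{s\ge1\},$$
$$\Phi(W,\ell)=\min\Big\{nm,\ m+n^{1/3}W+n\min\big(W^3,\log(2+\ell\wedge W)\big)\Big\}.$$

**Theorem 1 (oracle inequality).** For each $\varepsilon\in(0,1]$ there is an estimator $\hat M\in\mathfrak S\mathcal U$, depending only on $Y,\sigma,\varepsilon$, with the following property. For every $M^*\in\mathbb R^{n\times m}$ and $x\ge0$, with probability at least $1-e^{-x}$,
$$\|\hat M-M^*\|^2\le\inf_{\Pi,\,A\in\mathcal U}\Big\{(1+\varepsilon)\|\Pi A-M^*\|^2+C_\varepsilon\sigma^2\big[\Psi(s(A),\ell(A))\wedge\Phi(W(A),\ell(A))\big]\Big\}+C_\varepsilon\sigma^2x.$$

**Theorem 2 (exact rates).** Let $Z$ have independent $N(0,\sigma^2)$ entries, and put $\mathcal R(\mathcal A)=\inf_{\hat M}\sup_{M^*\in\mathfrak S\mathcal A}\mathbb E\|\hat M-M^*\|^2$. For all integers $0\le s\le(n-1)m$ and $0\le\ell\le s\wedge m$,
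$$\mathcal R\{A\in\mathcal U:s(A)\le s,\ \ell(A)\le\ell\}\asymp\sigma^2\Psi(s,\ell).$$
For all real $W\ge0$ and integers $0\le\ell\le m$,
$$\mathcal R\{A\in\mathcal U:W(A)\le W,\ \ell(A)\le\ell\}\asymp\sigma^2\Phi(W,\ell).$$

Taking $\ell=0$ gives the monotone classes of [1], and the largest $\ell$ gives the unimodal classes. So every logarithmic gap in the minimax rates of [1] is closed. The remainder in Theorem 1 is at most a constant times (1), and is often of smaller order. Some examples with $\sigma=1$:

| Class | Bound (1) | Exact rate |
|---|---|---|
| monotone, $m\le n^{2/3}$, $V(A)\le1$ | $n\log n$ | $n$ |
| unimodal, $m=\lceil\log n\rceil$, $V(A)\le1$ | $n\log n$ | $n\log\log n$ |
| monotone, $m=n$, $K\le2n$ | $n\log n$ | $n\log\log n$ |
| unimodal, $m=n$, $K\le n^{3/2}$ | $n^{3/2}\log n$ | $n^{3/2}\log\log n$ |

Least squares cannot satisfy Theorem 1. At $M^*=0$ its loss is at least the squared norm of the projection of $Z$ onto $\mathcal S$. For Gaussian noise this has mean $\sigma^2m\sum_{i\le n}1/i$ [8].

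The estimator in Theorem 1 is not efficient. The next two theorems concern polynomial time. Put $h=\lceil\log_2n\rceil$ and $L=\log(enm)$.

**Theorem 3 (efficient adaptation).** A deterministic polynomial-time algorithm, given $Y$ and $\sigma$, returns $\hat\Pi$ and $\hat A\in\mathcal S$ with the following property. For every $M^*\in\mathbb R^{n\times m}$ and $x\ge0$, with probability at least $1-e^{-x}$, for all $\Pi$ and all $A,B\in\mathcal S$,
$$\|\hat\Pi\hat A-M^*\|^2+\|\hat\Pi A-\Pi A\|^2\lesssim\|A-B\|^2+h^4\Big\{\|M^*-\Pi A\|^2+\sigma^2L\,(n+K(B))+\sigma^2x\Big\}.$$
In particular, if $M^*=\Pi A$ with $A\in\mathcal S$, then
$$\mathbb E\|\hat\Pi\hat A-M^*\|^2\lesssim\sigma^2h^4L\,\Big(n+\min\{K(A),\ m+n^{1/3}W(A)\}\Big).\tag{2}$$

For $m=n$ and $K=O(n)$, the guarantees of [1] and [3] are $\tilde O(n^{3/2})$ and $\tilde O(n^{7/6})$, while (2) is $O(n\log^5n)$. Theorem 3 requires no bound on the entries, no independence of the noise entries and no sample splitting.

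The *planted clique hypothesis* is the following statement. For each fixed $\beta\in(0,1/2)$, no randomized polynomial-time test distinguishes $G(n,1/2)$ from $G(n,1/2)$ with a clique planted on $\lceil n^\beta\rceil$ random vertices, with both error probabilities tending to zero. In this reduction we allow real arithmetic and Gaussian sampling.

**Theorem 4 (unimodal columns are hard).** Let $m=n$ and let $Z$ be standard Gaussian. Let $\mathcal C_n=\mathfrak S\{A\in\mathcal U\cap[0,1]^{n\times n}:K(A)\le2n\}$. Under the planted clique hypothesis, for no $\varepsilon>0$ does a randomized polynomial-time estimator have risk $O(n^{3/2-\varepsilon})$ uniformly on $\mathcal C_n$.

By comparison, the minimax risk on $\mathcal C_n$ is $O(n\log n)$.

**Conventions for the proofs.** By scaling, $\sigma=1$. Sorting a vector is a $1$-Lipschitz map, by the rearrangement inequality. A *jump* of a matrix is a pair of unequal consecutive entries in a column.

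The *halving tree* has root $[n]$. A node of length $b\ge2$ has two children: its first $\lfloor b/2\rfloor$ and its last $\lceil b/2\rceil$ elements. The tree has height $h$, and nodes of depth $t$ have length $\lfloor n/2^t\rfloor$ or $\lceil n/2^t\rceil$.

A *forest* assigns to each column a partition of $[n]$ into nodes, called cells. A forest obtained by $k$ splits has $m+k$ cells. It is described by one bit for each of its $m+2k$ nodes, so at most $2^{m+2k}$ forests have at most $k$ splits.

## 3. Proof of Theorem 1

Let $\mathbb B(x,r)$ denote a closed Euclidean ball. The *doubling dimension* $\operatorname{dd}(T)$ is the least $D\ge0$ such that every set $T\cap\mathbb B(x,r)$ can be covered by at most $e^D$ balls of radius $r/2$. We use the following standard facts:

- $T\cap\mathbb B(x,r)$ can be covered by $e^{q\operatorname{dd}(T)}$ balls of radius $2^{-q}r$, for each integer $q\ge1$.
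- $\operatorname{dd}$ is monotone under inclusion, and $\operatorname{dd}(T_1\cup\dots\cup T_N)\le\log N+\max_i\operatorname{dd}(T_i)$.
- A $d$-dimensional ball of radius $r$ can be covered by $(1+2r/\delta)^d$ balls of radius $\delta$.

### 3.1. Model selection

The first lemma is a version of Birgé's model selection by nets [9].

**Lemma 5.** Let $(T_\gamma)$ be a finite family of nonempty sets. Let $D_\gamma\ge1\vee\operatorname{dd}(T_\gamma)$ satisfy $\sum_\gamma e^{-D_\gamma}\le1$. For each $\varepsilon\in(0,1]$ there is an estimator $\hat M\in\bigcup_\gamma T_\gamma$ such that, for all $M^*$ and $x\ge0$, with probability at least $1-e^{-x}$,
$$\|\hat M-M^*\|^2\le\min_\gamma\big\{(1+\varepsilon)\operatorname{dist}(M^*,T_\gamma)^2+C_\varepsilon D_\gamma\big\}+C_\varepsilon x.$$

*Proof.* Let $\mathcal N_\gamma$ be a maximal $\sqrt{D_\gamma}$-separated subset of $T_\gamma$. A ball of radius $2^q\sqrt{D_\gamma}$ contains at most $e^{(q+2)D_\gamma}$ of its points. Since $D_\gamma\ge1$, for each $\eta>0$ there is $c_\eta$ such that, for all $u$,
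$$\sum_{v\in\mathcal N_\gamma}e^{-\eta^2\|v-u\|^2/2}\le e^{2D_\gamma}+\sum_{q\ge1}e^{(q+2-\eta^24^{q-1}/2)D_\gamma}\le e^{c_\eta D_\gamma}.$$
Let $(\hat\gamma,\hat M)$ minimize $\|Y-v\|^2+2\eta^{-1}(c_\eta+1)D_\gamma$ over $\gamma$ and $v\in\mathcal N_\gamma$.

Let $\gamma_0$ attain the minimum in the statement. Fix $u\in\mathcal N_{\gamma_0}$ with $\|u-M^*\|\le\operatorname{dist}(M^*,T_{\gamma_0})+2\sqrt{D_{\gamma_0}}$. The sum
$$\sum_\gamma\sum_{v\in\mathcal N_\gamma}\exp\big\{\eta\langle Z,v-u\rangle-\eta^2\|v-u\|^2-(c_\eta+1)D_\gamma\big\}$$
has expectation at most $1$. So with probability at least $1-e^{-x}$, every exponent is at most $x$. On this event, comparing the criterion at $\hat M$ and at $u$ gives
$$\|\hat M-M^*\|^2\le\|u-M^*\|^2+2\eta\|\hat M-u\|^2+2\eta^{-1}\big((c_\eta+1)D_{\gamma_0}+x\big).$$
Use $\|\hat M-u\|^2\le2\|\hat M-M^*\|^2+2\|u-M^*\|^2$ and take $\eta$ to be a small multiple of $\varepsilon$. ∎

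### 3.2. The cost of the permutation

A *signed chain* is a subset of $\mathbb R^m$ that is totally ordered coordinatewise after the signs of some coordinates are changed.

**Lemma 6.** If $\Gamma_1,\dots,\Gamma_n$ are signed chains, then $\operatorname{dd}(\Gamma_1\times\dots\times\Gamma_n)\le11n$.

*Proof.* Let $v_1,\dots,v_q$ be $\delta$-separated points of a signed chain, listed in order. Their increments lie in one orthant, so they have nonnegative inner products. Hence $\|v_q-v_1\|^2\ge(q-1)\delta^2$, and a ball of radius $\rho$ contains at most $1+4\rho^2/\delta^2$ such points.

Fix $X$, with rows $X_i$, and $r>0$. Put $\delta=r/(2\sqrt n)$ and let $\mathcal N_i$ be a maximal $\delta$-separated subset of $\Gamma_i$. Then
$$\sum_{v\in\mathcal N_i}e^{-\|v-X_i\|^2/\delta^2}\le\int_0^\infty(1+4t)e^{-t}\,dt=5.$$
Multiplying over $i$ shows that $\prod_i\mathcal N_i$ has at most $5^ne^{9n}\le e^{11n}$ points in $\mathbb B(X,3r/2)$. Every point of $\prod_i\Gamma_i$ in $\mathbb B(X,r)$ is within $r/2$ of one of them. ∎

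The next proposition replaces the union bound over $n!$ permutations used in [1].

**Proposition 7.** If $\mathcal A\subset\mathcal U$ and $\ell(A)\le\ell$ for all $A\in\mathcal A$, then
$$\operatorname{dd}(\mathfrak S\mathcal A)\le4\operatorname{dd}(\mathcal A)+C\big(m+n\log(2+\ell)\big).$$

*Proof.* The set $\mathfrak S\mathcal A$ is a union of $n!$ isometric copies of $\mathcal A$, which settles the case $\ell>n$. Assume $\ell\le n$.

For $A\in\mathcal A$, choose a peak position $p_j$ in each column, taking $p_j=n$ for nondecreasing columns. Cutting $[n]$ after each $p_j$ gives at most $\ell+1$ segments. The rows of $A$ in any one segment form a signed chain.

The *pattern* of the pair $(\Pi,A)$ consists of the vector $p$ and, for each row of $\Pi A$, the segment it comes from. There are at most $2^mn^\ell(\ell+1)^n$ patterns. Also $\ell\log n\le n+n\log(1+\ell)$, because $\ell\le n$. It therefore suffices to show that the set $T$ of matrices $\Pi A$ with a given pattern satisfies $\operatorname{dd}(T)\le4\operatorname{dd}(\mathcal A)+33n$.

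The pattern determines the set $J_j$ of rows that come from positions at most $p_j$. Define a map $\Sigma$ on matrices as follows. In column $j$, list the entries indexed by $J_j$ in increasing order, followed by the remaining entries in decreasing order. Then $\Sigma$ is $1$-Lipschitz, and $\Sigma(\Pi A)=A$ whenever $(\Pi,A)$ has the given pattern.

Consequently $\Sigma(T\cap\mathbb B(X,r))\subset\mathcal A\cap\mathbb B(\Sigma X,r)$. The set on the left thus has an $r/8$-net consisting of at most $e^{4\operatorname{dd}(\mathcal A)}$ of its own points.

Let $\Pi A\in T\cap\mathbb B(X,r)$ and let $A'$ be a net point within $r/8$ of $A$. Then $\Pi A'$ is within $r/8$ of $\Pi A$ and lies in $\mathbb B(X,2r)$. Its $i$th row lies in the signed chain formed by the rows of $A'$ in the segment assigned to $i$. These chains depend only on $A'$ and the pattern.

By Lemma 6, for each $A'$ all such matrices $\Pi A'$ are covered by $e^{33n}$ balls of radius $r/4$. The concentric balls of radius $r/2$ cover $T\cap\mathbb B(X,r)$. ∎

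### 3.3. The ordered classes

**Lemma 8.** For $0\le\ell\le s\wedge m$ and $s\le(n-1)m$, let $\mathcal A_{s,\ell}=\{A\in\mathcal U:s(A)\le s,\ \ell(A)\le\ell\}$ and $\kappa=16nm/(m+s)$. Then
$$\operatorname{dd}(\mathcal A_{s,\ell})\lesssim m+\ell\log n+s\log\log\kappa.$$

*Proof.* We first use the geometric grid of Birgé [10] to prove a claim: $[b]$ has a partition into at most $C\log(1+b)$ intervals such that averaging over these intervals moves every monotone $u\in\mathbb R^b$ by at most $\|u\|/8$.

Put $\eta=1/128$. Starting from $t=1$, take successive intervals $\{t,\dots,\lfloor(1+\eta)t\rfloor\}\cap[b]$. Suppose $u$ is nonnegative and nonincreasing, and let $\tilde u$ equal the last value of $u$ on each interval. Each level set of $u$ is a prefix $[p]$, and the corresponding level set of $\tilde u$ has at least $(1-\eta)p$ elements. Hence
$$\|u-\tilde u\|^2\le\|u\|^2-\|\tilde u\|^2\le\eta\|u\|^2.$$
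Now take the common refinement of this partition and its mirror image. For monotone $u$, treat $u_+$ and $u_-$ separately. The averaging error is at most $\sqrt\eta(\|u_+\|+\|u_-\|)\le\|u\|/8$. This proves the claim.

If $s=0$, the class is a subspace of dimension $m$. Let $s\ge1$. Fix the peak positions, and fix a set $J$ of $s\wedge m$ columns that contains all nonconstant columns. There are at most $4^mn^\ell$ choices. Let $\mathcal A'$ be the resulting subclass. Each of its members has at most $2s$ jumps.

Fix $A_0\in\mathcal A'\cap\mathbb B(X,r)$. Cut the columns in $J$ after their peaks and at the jumps of $A_0$. This gives at most $4s$ pieces, of total length $n|J|$. Partition each piece as in the claim. By concavity, the total number of grid intervals is at most
$$4Cs\log\big(1+n|J|/(4s)\big)\le4Cs\log\kappa.$$
Let $Q$ average over these intervals and leave the other columns unchanged.

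For $A\in\mathcal A'\cap\mathbb B(X,r)$, the difference $A-A_0$ has norm at most $2r$ and is monotone on each piece. So it is within $r/4$ of $Q(A-A_0)$. The latter matrix has at most $8s$ jumps: at most $4s$ between pieces, and at most two for each jump of $A$. All of them lie at ends of grid intervals.

Thus $Q(A-A_0)$ lies in one of at most $(C\log\kappa)^{8s}$ subspaces of dimension at most $m+8s$. In each subspace, $17^{m+8s}$ balls of radius $r/4$ cover the ball of radius $2r$. As $\log\log\kappa\ge1$, we get $\operatorname{dd}(\mathcal A')\lesssim m+s\log\log\kappa$. ∎

The next lemma is the adaptive approximation of Birman and Solomjak [11].

**Lemma 9.** For every $A\in\mathcal U$ there is $B\in\mathcal U$, constant on the cells of a forest with $k\lesssim n^{1/3}W(A)$ splits, such that $\|A-B\|^2\le m+k$ and $\ell(B)\le\ell(A)$.

*Proof.* In each column, start at the root and split a node $I$ whenever $|I|\operatorname{osc}_I^2>1$. Here $\operatorname{osc}_I$ is the range of the column on $I$. On each final cell, replace the entries by the first one. This preserves unimodality and monotonicity, and costs squared error at most $1$ per cell.

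A split node of depth $t$ has length at most $2n/2^t$. The oscillations of column $j$ over disjoint intervals sum to at most $2V_j$. So the number of splits in that column is at most
$$\sum_{t\ge0}\min\big\{2^t,\ 2V_j\sqrt{2n/2^t}\big\}\lesssim n^{1/3}V_j^{2/3}.\qquad∎$$

### 3.4. Completing the proof

Apply Lemma 5 to two families of models.

- $T_{s,\ell}=\mathfrak S\mathcal A_{s,\ell}$, with $D=C\Psi(s,\ell)$. For $s\ge1$, this bounds the doubling dimension by Proposition 7 and Lemma 8. For $s=0$, the model is a subspace of dimension $m$.
- $T'_{k,\ell}=\mathfrak S\mathcal B_{k,\ell}$, for $0\le k\le(n-1)m$ and $0\le\ell\le m$, with $D=C(m+k+n\log(2+\ell))$. Here $\mathcal B_{k,\ell}$ consists of the $B\in\mathcal U$ with $\ell(B)\le\ell$ that are constant on the cells of some forest with at most $k$ splits. It lies in a union of $2^{m+2k}$ subspaces of dimension at most $m+k$, so Proposition 7 justifies this $D$.

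For large $C$ we have $\sum e^{-D}\le2(m+1)\sum_{k\ge0}e^{-C(m+k)}\le1$. The first family gives the bound with $\Psi$.

For the bound with $\Phi$, fix $\Pi$ and $A$, and write $W=W(A)$ and $\ell=\ell(A)$. By the triangle inequality and a change of $\varepsilon$, it suffices to find a model $T$ with $\operatorname{dist}(\Pi A,T)^2+D\lesssim\Phi(W,\ell)$.

The model $T'_{(n-1)m,m}=\mathfrak S\mathcal U$ gives the bound $Cnm$. If $W\le1$, the model $T_{0,0}$ gives $n\sum_jV_j^2+Cm\le nW^3+Cm$, as required.

Let $W>1$ and $p=\lceil W^{3/2}\rceil$. Keep the $p\wedge m$ columns with the largest $V_j$ and replace each other column by its mean. Each replaced column has $V_j^{2/3}\le W/p$, so the squared error is at most $n(W/p)^2W\le n$. Apply Lemma 9 to the resulting matrix. This gives a model $T'_{k,\ell\wedge p}$ with
$$\operatorname{dist}(\Pi A,T'_{k,\ell\wedge p})^2+D\lesssim m+n^{1/3}W+n\log(2+\ell\wedge W).$$
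Since $\log(2+\ell\wedge W)\le2W^3$, the proof is complete. ∎

## 4. Proof of Theorem 2

The upper bounds follow by integrating Theorem 1 over $x$. For $\Psi$, use the model $T_{s,\ell}$ directly. The lower bounds adapt constructions from [1, 2] and rest on one lemma.

**Lemma 10.** Suppose a parameter set contains $M_0+\sum_a\alpha_av_{a,\omega_a}$ for every choice of $\omega_a\in[N_a]$, where $N_a\ge2$. Suppose that vectors with different indices $a$ have disjoint supports, and that
$$\|v_{a,i}\|\le1,\qquad\|v_{a,i}-v_{a,i'}\|\ge\tfrac12\ \ (i\ne i'),\qquad\alpha_a^2\le\tfrac12\log N_a.$$
Then the minimax risk is at least $c\sum_a\alpha_a^2$.

*Proof.* Take the $\omega_a$ independent and uniform. Fix $a$ and condition on the others. Let $P_i$ be the law of $Y$ when $\omega_a=i$, and let $P_0$ be its law with the $a$th term deleted. Cauchy–Schwarz gives $P_i(F)\le e^{\alpha_a^2/2}P_0(F)^{1/2}$ for every event $F$. So any decoder finds $\omega_a$ with probability at most $e^{\alpha_a^2/2}N_a^{-1/2}\le2^{-1/4}$.

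Apply this to the decoder that picks the candidate nearest to $\hat M$ on the $a$th support. When it fails, the squared error on that support is at least $\alpha_a^2/16$. Sum over $a$. ∎

It suffices to obtain each term of $\Psi$ and $\Phi$ separately. Unless stated otherwise, $M_0=0$ and $\alpha_a^2=\alpha^2=\frac12\log N_a$.

**The term $m$.** In each column, use the two vectors $0$ and $\mathbf 1/\sqrt n$. All columns are then constant.

**The term $\ell\log n$.** In each of $\ell$ columns, use the $n$ coordinate vectors.

**The term $s\log\log\kappa$, for $s\ge1$.** Put $q=1\vee\lfloor(m+s)/(2m)\rfloor$ and $b=\lfloor n/q\rfloor$. Then $b\ge2\vee(\kappa/16)$. Cut each of $s\wedge m$ columns into $q$ blocks of length at least $b$.

On each block, use the normalized indicators of its last $2^i$ entries, for $0\le i\le\log_2b$. Their pairwise inner products are at most $2^{-1/2}$. Let $M_0$ equal $a\alpha$ on the $a$th block of a column. These columns are nondecreasing with at most $2q$ values, so $s(A)\le s$. There are at least $s/4$ blocks, and $\alpha^2\gtrsim\log\log\kappa$.

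**The term $nm\wedge n^{1/3}W$.** Put $k=\lfloor n\wedge(n^{1/3}W/m)\rfloor$. If $k=0$, the term $m$ suffices. Otherwise cut each column into $k$ blocks of length at least $n/(2k)$. On each block, use $0$ and its normalized indicator, with $\alpha=1/2$. Let $M_0$ equal $a\sqrt{k/n}$ on the $a$th block. The columns are nondecreasing with $V_j\le k^{3/2}/\sqrt n$, so $W(A)\le W$. The risk is at least $cmk$.

**The permutation terms.** In each row, use $0,e_1,\dots,e_p\in\mathbb R^m$. Ordering the rows by type, in this order, gives $A\in\mathcal U$ with
$$s(A)\le p,\qquad\ell(A)\le p-1,\qquad W(A)\le p\alpha^{2/3}.$$
The risk is at least $cn\alpha^2$. For $\Psi$ with $s\ge1$, take $p=1\vee\ell$. For $\Phi$, take
$$p=1\vee\lfloor\ell\wedge\sqrt W\rfloor,\qquad\alpha^2=(W/p)^3\wedge\tfrac12\log(p+1).$$
Then $\alpha^2\asymp W^3$ if $W\le1$, and $\alpha^2\asymp\log(2+\ell\wedge W)$ if $W>1$. ∎

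## 5. Proof of Theorem 3

The algorithm bisects the rows recursively and uses neighbouring groups to select the relevant columns. This scheme comes from [3, 4]. The new ingredients are a bisection step whose error is controlled by the operator norm of an arbitrary perturbation, and a pruning rule whose cost is controlled by $K$.

### 5.1. Bisection by semidefinite programming

The procedure **Split** receives vectors $y_i\in\mathbb R^d$ for $i\in P$, and an integer $1\le k<|P|$. Its variables are matrices $\Lambda_i\succeq0$ and, for $i\ne i'$, scalars $z_{ii'}\ge0$ and vectors $e_{ii'}\in\mathbb R^d$. It minimizes $\|\sum_i\Lambda_i\|_{\rm op}$ subject to
$$z_{ii'}+z_{i'i}=1,\qquad z_{ii'}(y_i-y_{i'})+e_{ii'}\ge0,\qquad e_{ii'}e_{ii'}^\top\preceq\Lambda_i+\Lambda_{i'}.$$
The middle inequality is coordinatewise.

By Schur complements, this is a semidefinite program. It has an explicit strictly feasible point and bounded sublevel sets. A feasible point with value within $1$ of the optimum can therefore be found in time polynomial in the input size, and we use any such point.

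Orient each pair so that $i$ *beats* $i'$ only if $z_{ii'}\ge1/2$. Return the $k$ indices with the fewest wins as the lower set, and the rest as the upper set.

**Lemma 11.** Suppose $y_i=a_i+r_i$, where the $a_i$ are coordinatewise nondecreasing along some total order of $P$. Let $R$ have rows $r_i$, and let $a_*$ be the $k$th vector in that order. Let $U$ be the set of indices among the first $k$ that Split puts in the upper set. Let $V$ be the set of other indices that it puts in the lower set. Then $|U|=|V|$ and
$$\sum_{i\in U\cup V}\|a_i-a_*\|^2\lesssim\log(e|P|)\,\big(\|R\|_{\rm op}^2+1\big).$$

*Proof.* The equality $|U|=|V|$ holds because the lower set has $k$ elements.

*Step 1: the comparisons are nearly correct.* Let $z_{ii'}$ be $1$ if $i$ follows $i'$ in the order and $0$ otherwise. With $e_{ii'}=-z_{ii'}(r_i-r_{i'})$ and $\Lambda_i=2r_ir_i^\top$, this is feasible. So the computed solution has value at most $2\|R\|_{\rm op}^2+1$.

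Fix a unit vector $w\ge0$. Using the computed solution, put
$$\theta_i=\langle a_i,w\rangle,\qquad\theta_*=\langle a_*,w\rangle,\qquad\rho_i=|\langle r_i,w\rangle|+2(w^\top\Lambda_iw)^{1/2}.$$
Then $\sum_i\rho_i^2\le18\|R\|_{\rm op}^2+8$. If $i$ beats $i'$, the constraints give $\langle y_{i'}-y_i,w\rangle\le2(w^\top(\Lambda_i+\Lambda_{i'})w)^{1/2}$. Hence
$$i\text{ beats }i'\quad\Longrightarrow\quad\theta_{i'}-\theta_i\le\rho_i+\rho_{i'}.\tag{3}$$

*Step 2: counting wins.* For $\tau>0$, let
$$O=\{i:\rho_i>\tau\},\qquad V'=\{v\in V\setminus O:\theta_v>\theta_*+4\tau\}.$$
We claim that $|V'|\le2|O|$. This is clear if $V'$ is empty. It also holds if $U\subset O$, since $|V|=|U|$.

Otherwise take $u\in U\setminus O$, so that $\theta_u\le\theta_*$. Put $H=\{i\notin O:\theta_i\le\theta_*+2\tau\}$. By (3), $u$ beats only members of $H\cup O$. Since $u\in H$, it has at most $|H|+|O|-1$ wins.

Also by (3), each member of $V'$ beats every member of $H$. Moreover, some $v\in V'$ beats at least $(|V'|-1)/2$ members of $V'$, and $V'$ is disjoint from $H$. Since $v$ is in the lower set and $u$ is in the upper set,
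$$|H|+(|V'|-1)/2\le|H|+|O|-1.$$
This proves the claim.

It follows that $\#\{v\in V:\theta_v-\theta_*>4\tau\}\le3\,\#\{i:\rho_i>\tau\}$. Integrating against $2\tau\,d\tau$ gives
$$\sum_{v\in V}\langle a_v-a_*,w\rangle^2\le48\sum_i\rho_i^2.\tag{4}$$

*Step 3: from operator norm to Frobenius norm.* Let $X$ have rows $a_v-a_*$ for $v\in V$, listed in decreasing order. Its entries are nonnegative, so its operator norm is attained at some $w\ge0$. By (4), $\|X\|_{\rm op}^2\lesssim\|R\|_{\rm op}^2+1$.

Each column $\xi$ of $X$ is nonnegative and nonincreasing. Writing it as a nonnegative combination of indicators of prefixes gives
$$\|\xi\|\le\sum_i(\sqrt i-\sqrt{i-1})\,\xi_i\le\langle g,\xi\rangle,\qquad g_i=i^{-1/2}.$$
Therefore $\|X\|^2\le\|X^\top g\|^2\le\log(e|P|)\|X\|_{\rm op}^2$.

The argument for $U$ is the same, with the order reversed and losses counted in place of wins. ∎

### 5.2. The algorithm

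Set $\lambda=32C_1h^4L$, where $C_1$ is the universal constant in (6) below. The algorithm assigns to each node $I$ of the halving tree a set $P_I$ of $|I|$ rows, starting from $P_{[n]}=[n]$. It also maintains a forest, initially with no splits. Write $\mu_{I,j}$ for the mean of $Y_{ij}$ over $i\in P_I$.

At each stage $t=0,\dots,h-1$, do the following.

1. Call $(I,j)$ a *candidate* if $I$ is a current cell of column $j$, of depth $t$, with $|I|\ge2$. Call it *interior* if $I$ has both a left neighbour $I^-$ and a right neighbour $I^+$ among the current cells of column $j$. In that case put
$$\hat d_{I,j}=\sqrt{|I|}\,(\mu_{I^+,j}-\mu_{I^-,j}).$$
A candidate is *active* if it is not interior, or if $\hat d_{I,j}^2>\lambda$.
2. For each node $I$ of depth $t$ with $|I|\ge2$, let $S_I=\{j:(I,j)\text{ is active}\}$. Run Split on the rows of $Y_{P_I,S_I}$ with $k=\lfloor|I|/2\rfloor$. Assign the lower set to the left child and the upper set to the right child. If $S_I$ is empty, use any split with these sizes.
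3. For each active $(I,j)$, replace $I$ by its children in column $j$.

The leaves define a permutation $\hat\Pi$. For every node $I$, the rows of $\hat\Pi^\top Y$ in positions $I$ are the rows $P_I$ of $Y$. Let $Q_t$ be the orthogonal projection that averages over the cells of the forest after $t$ stages. Output $\hat\Pi$ and the projection $\hat A$ of $Q_h\hat\Pi^\top Y$ onto $\mathcal S$.

This takes at most $n-1$ semidefinite programs and $m$ isotonic regressions.

### 5.3. Analysis

Let $N$ be the largest number of active pairs at any stage. All columns are active at stage $0$, so $N\ge m$.

**Step 1: the noise.** Let $Q$ be a fixed orthogonal projection of rank $d$. A $1/2$-net of the unit sphere of its range shows that $\|QZ\|^2\le8(d\log5+u)$ with probability at least $1-e^{-u}$. We apply this to two families.

First, consider a partition of the rows into sets $P_a$, together with column sets $S_a$ satisfying $\sum_a|S_a|=k$. Choose unit vectors $v_a\in\mathbb R^{S_a}$ from fixed $1/2$-nets. There are at most $n^n(5nm)^k$ choices in all. For each choice, $\sum_a\|Z_{P_a,S_a}v_a\|^2$ is the squared norm of a projection of $Z$ of rank at most $n$. Its maximum over the $v_a$ is at least $\frac14\sum_a\|Z_{P_a,S_a}\|_{\rm op}^2$.

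Second, a permutation and a forest with $k$ splits define a projection of rank $m+k$. There are at most $n!\,2^{m+2k}$ of these.

In each family, take $u$ to be $x+k+2$ plus the logarithm of the number of choices. A union bound over all choices and all $k\ge0$ gives an event of probability at least $1-e^{-x}$. We work on this event from now on.

Fix $\Pi$ and $A,B\in\mathcal S$, and put
$$M=\Pi A,\quad R=Y-M,\quad\delta=\|M^*-M\|,\quad K=K(B),\quad\Delta=\|A-B\|^2.$$
The algorithm's forests have at most $hN$ splits, and $h\lesssim L$. So for every $t$,
$$\sum_{I\text{ split at stage }t}\|R_{P_I,S_I}\|_{\rm op}^2+\|Q_t\hat\Pi^\top R\|^2\lesssim\Xi:=L(n+N)+x+\delta^2.\tag{5}$$

**Step 2: sorting errors.** Define a matrix $F^t$ as follows. On each cell $I$ of column $j$ after $t$ stages, list the values $(M_{ij})_{i\in P_I}$ in increasing order. Then $F^0=A$ and $Q_tF^t=Q_t\hat\Pi^\top M$.

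The matrices $F^t$ and $F^{t+1}$ differ only on active pairs. For a node $I$ split at stage $t$, apply Lemma 11 with $a_i=M_{i,S_I}$, and match the sets $U$ and $V$ arbitrarily. Exchanging the matched rows turns the correct split into the computed one. Since sorting is $1$-Lipschitz,
$$\|(F^{t+1}-F^t)_{I,S_I}\|^2\le2\sum_{(u,v)\text{ matched}}\|a_u-a_v\|^2\le4\sum_{i\in U\cup V}\|a_i-a_*\|^2.$$
Summing over $I$ and using (5) gives $\|F^{t+1}-F^t\|^2\lesssim h\Xi$. By the triangle inequality over the stages, and (5) again, there is a universal $C_1$ such that for all $t\le h$,
$$\|F^t-A\|^2\le E,\qquad\|Q_t(\hat\Pi^\top Y-A)\|^2\le E,\qquad E:=C_1h^3\Xi.\tag{6}$$
The value of $\lambda$ has not been used so far, so its definition is not circular.

**Step 3: few pairs are active.** For an interior candidate and a matrix $X$, define
$$d_{I,j}(X)=\sqrt{|I|}\,(\bar X_{I^+,j}-\bar X_{I^-,j}),$$
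where bars denote means. At stage $t$ we have $|I^\pm|\ge|I|/2$, and each cell has at most two neighbours. Summing over the interior candidates of that stage therefore gives $\sum d_{I,j}(X)^2\le8\|Q_tX\|^2$. Since $\hat d_{I,j}=d_{I,j}(\hat\Pi^\top Y)$,
$$\sum\big(\hat d_{I,j}-d_{I,j}(A)\big)^2\le8E,\qquad\sum\big(\hat d_{I,j}-d_{I,j}(B)\big)^2\le16(E+\Delta).\tag{7}$$

At most $2m$ candidates are not interior. If $d_{I,j}(B)\ne0$, then column $j$ of $B$ has a jump inside $I^-\cup I\cup I^+$. This happens for at most $3(K-m)$ candidates. Every other active candidate contributes more than $\lambda$ to the second sum in (7). Hence
$$N\le3K+16(E+\Delta)/\lambda.$$
By the definitions of $E$ and $\lambda$,
$$hE=\frac\lambda{32}(n+N)+C_1h^4(x+\delta^2)\le\frac\lambda{32}(n+3K)+\frac{E+\Delta}2+C_1h^4(x+\delta^2).$$
Since $h\ge1$, the term $E/2$ can be absorbed on the left:
$$hE\lesssim\lambda(n+K)+\Delta+h^4(x+\delta^2).\tag{8}$$

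**Step 4: the cost of pruning.** Put $D=\|A-Q_hA\|^2$. The final cells on which $B$ is constant contribute at most $\Delta$ to $D$.

There are at most $K$ other final cells. Each has length at least $2$, so it was an inactive interior candidate $(I,j)$ at some stage. Column $j$ of $A$ is nondecreasing, so its values on $I$ lie between $\bar A_{I^-,j}$ and $\bar A_{I^+,j}$. The contribution of this cell is thus at most
$$d_{I,j}(A)^2\le2\lambda+2\big(\hat d_{I,j}-d_{I,j}(A)\big)^2.$$
Summing the first bound of (7) over the $h$ stages gives
$$D\le\Delta+2\lambda K+16hE.\tag{9}$$

**Step 5: conclusion.** Let $G=\hat\Pi^\top M$ and $\eta=\sqrt E+\sqrt D$. On each final cell, $G$ is a rearrangement of $F^h$. By (6),
$$\|G-Q_hG\|=\|F^h-Q_hF^h\|\le\eta,\qquad\|Q_hG-A\|=\|Q_hF^h-A\|\le\eta.$$
Hence $\|\hat\Pi A-\Pi A\|=\|A-G\|\le2\eta$. Projection onto the convex set $\mathcal S$ is a contraction, so
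$$\|\hat A-A\|\le\|Q_h\hat\Pi^\top Y-A\|\le\eta.$$
Therefore $\|\hat\Pi\hat A-M^*\|\le3\eta+\delta$. With (8) and (9), this proves the first claim of Theorem 3.

For (2), integrate over $x$, and take either $B=A$ or the matrix of Lemma 9. The latter lies in $\mathcal S$ and has $K(B)\le m+k$. ∎

## 6. Proof of Theorem 4

We combine the Gaussianization of Ma and Wu [12] with the idea of hiding the unknown clique among additional planted blocks. A reduction from planted clique to many planted cliques appears in [13].

Suppose such an estimator exists. We may assume $\varepsilon<1/2$. Put $k=\lceil n^{(1-\varepsilon)/2}\rceil$ and $\mu=1/\log n$. Given a graph on $n$ vertices, divide the vertices into fixed left and right halves and form the biadjacency matrix. If a $k$-clique is planted, it meets the halves in sets $U$ and $V$. With probability tending to one, both have size in $[k/3,k]$.

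**Gaussianization.** Let $\varphi_\mu$ be the $N(\mu,1)$ density. Independently replace each $1$ by a draw from $\varphi_\mu$, and each $0$ by a draw from the density proportional to $(2\varphi_0-\varphi_\mu)_+$. The latter can be sampled by rejection from $\varphi_0$, with acceptance probability at least $1/2$.

A fair bit is mapped to a law whose total variation distance from $N(0,1)$ is at most
$$\int(\varphi_\mu-2\varphi_0)_+\le\mathbb P\big(N(0,1)>\mu^{-1}\log2-\mu/2\big)=o(n^{-2}).$$
So, given $U$ and $V$, the matrix is within $o(1)$ in total variation of $\mu\mathbf 1_U\mathbf 1_V^\top$ plus standard Gaussian noise.

**The test.** For each pair of integers $k_1,k_2\in[k/3,k]$, do the following.

1. Extend the matrix to size $n\times n$ with independent $N(0,1)$ entries.
2. Add $\mu$ on $\lfloor n/(3k)\rfloor$ blocks of size $k_1\times k_2$. These blocks use only new rows and new columns, and no two share a row or a column.
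3. Permute the rows and the columns uniformly at random, run the estimator, and undo the permutations.
4. For each left vertex $i$, let $\hat V_i$ be the set of right vertices $j$ with $\hat M_{ij}>\mu/2$.

Declare "planted" if, for some $k_1,k_2,i$, we have $|\hat V_i|\ge k/4$ and at least $k/4$ left vertices are each adjacent to at least three quarters of $\hat V_i$.

**No planted clique.** Put $u=\lceil k/4\rceil$. By Hoeffding's inequality and a union bound over vertex sets, the probability of declaring "planted" is at most $\sum_{v\ge u}n^{u+v}e^{-uv/8}=o(1)$.

**Planted clique.** Consider the run with $(k_1,k_2)=(|U|,|V|)$. At a cost of $o(1)$ in probability, assume the noise is exactly Gaussian. The mean matrix consists of $q\asymp n/k$ blocks of equal size with disjoint rows and columns, so it lies in $\mathcal C_n$.

After the random permutations, these blocks are exchangeable, and the law of the estimator's input depends only on their union. The expected squared error on the rows of $U$ is therefore $O(n^{3/2-\varepsilon}/q)=O(kn^{1/2-\varepsilon})$.

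By Markov's inequality, with probability tending to one, some row $i\in U$ has squared error at most $n^{1/2-\varepsilon}\log n=o(\mu^2k)$. Each element of $\hat V_i\triangle V$ contributes at least $\mu^2/4$ to this error, so $|\hat V_i\triangle V|=o(k)$. Every vertex of $U$ is adjacent to all of $V$, so the test declares "planted". This contradicts the planted clique hypothesis. ∎
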